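\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Questions}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newproof{proof}{Proof}
\def\N{{\mathbb{N}}}
\def\Q{{\mathbb{Q}}}
\def\R{{\mathbb{R}}}
\def\Z{{\mathbb{Z}}}
\newcommand{\bu}{\mathbf{u}}

\begin{document}

\begin{frontmatter}

\title{Cyclotomic Semigroup Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Ap\'ery polynomial of a complete intersection semigroup algebra is a product of cyclotomic polynomials. We prove two converses. A flat numerical semigroup algebra is a complete intersection if and only if its Ap\'ery polynomial is a product of quotients $(1-x^d)/(1-x^a)$ with $d-a$ in the semigroup. In several variables no condition on the factors is needed, provided that no three minimal monomials have proportional exponents. In particular, the analogue of the cyclotomic conjecture of Ciolan, Garc\'ia-S\'anchez and Moree holds for normal simplicial semigroups, for homogeneous simplicial semigroups, and for the bigraded tangent cones of all numerical semigroups. The original conjecture is reduced to a matching condition, but is not settled.
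\end{abstract}

\end{frontmatter}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A flat numerical semigroup algebra has a basis of Ap\'ery monomials $\bu^w$, and one would like to read the complete intersection property from the set $W$ of their exponents. Huang and Jafari \cite{HJ} studied the case where $W$ is a rectangle. This means that the Ap\'ery polynomial $H_W=\sum_{w\in W}x^w$ has the form
\[
H_W=\prod_{i=1}^n\frac{1-x^{\beta_is_i}}{1-x^{s_i}},
\]
where $\bu^{s_1},\ldots,\bu^{s_n}$ are the minimal monomials. They showed that the algebra is a complete intersection if a certain matrix attached to the rectangle is non-singular. They asked whether every flat rectangular algebra is a complete intersection, and whether the matrix is always non-singular.

Many complete intersections are not rectangular. What they all share is that $H_W$ is a product of cyclotomic polynomials. Ciolan, Garc\'ia-S\'anchez and Moree \cite{CGM} conjectured that this property characterizes complete intersection numerical semigroups. The conjecture is known in embedding dimension at most three \cite{CGM}, and was recently proved in embedding dimension four \cite{X,Four}. It also holds when the semigroup polynomial has at most two irreducible factors \cite{BHM}, and under restrictions on the order of the Betti elements \cite{CGHM}. For standard graded algebras, the corresponding statement is true in the Koszul case \cite{BD}. It fails for normal toric rings, if only the total degree is recorded \cite[Example~3.9]{St}.

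Our first result, Theorem~\ref{thm:matching}, puts no restriction on the embedding dimension or on the relations. In the relative setting, it says that a flat algebra is a complete intersection if and only if
\[
H_W=\prod_i\frac{1-x^{d_i}}{1-x^{a_i}}
\]
for some positive integers such that every $d_i-a_i$ lies in the semigroup. It is not assumed that $d_i$ is a multiple of $a_i$, that the $a_i$ are generators, or that the $d_i$ are the degrees of a regular sequence. The cyclotomic conjecture is thereby equivalent to the existence of such a pairing of the factors. We have not been able to show that a pairing always exists, so the conjecture remains open.

Our second result, Theorem~\ref{thm:rays}, concerns semigroups in $\Z^r$ and needs no pairing. A cyclotomic Ap\'ery set is a direct sum of subsets lying on rays, and the algebra is a complete intersection if and only if each summand defines one. This proves the multigraded form of the conjecture for every finite flat algebra with at most two minimal monomials on each ray. It also proves it for every simplicial affine semigroup with at most two minimal generators on each ray. No Cohen-Macaulay hypothesis is needed for the latter statement.

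Section~\ref{sec:exp} introduces divisor sets and their exponents. Section~\ref{sec:match} contains the theorem in one variable. Section~\ref{sec:rays} gives the decomposition along rays, and derives affirmative answers to both questions of \cite{HJ} from a theorem of Haj\'os. In Section~\ref{sec:app}, we treat simplicial semigroups, tangent cones, and numerical semigroup algebras of a fixed rank. We work over an arbitrary field $\kappa$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Exponents}\label{sec:exp}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

By an \emph{affine semigroup} we mean a finitely generated submonoid $M$ of $\Z^r$ whose only unit is $0$. Its minimal generators are called \emph{atoms}. For $s,t\in M$, we write $s\preceq t$ if $t-s\in M$. The word ``multiple'' always refers to integer multiples.

\begin{defn}[divisor set]
A non-empty subset $\Gamma$ of $M$ is a divisor set if $s\preceq t$ and $t\in\Gamma$ imply $s\in\Gamma$. We put
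\[
\kappa[\Gamma]:=\kappa[M]/(\bu^s\mid s\in M\setminus\Gamma),\qquad H_\Gamma:=\sum_{s\in\Gamma}x^s.
\]
\end{defn}

For affine semigroups $M_0\subset M$, the \emph{Ap\'ery set} $W$ consists of the elements of $M$ which do not lie in $t+M$ for any non-zero $t\in M_0$. It is a divisor set of $M$. The atoms in $W$ are the exponents of the \emph{minimal monomials}. We say that the algebra $\kappa[M]/\kappa[M_0]$ is \emph{flat of rank $m$} if $W$ has $m<\infty$ elements and $M=M_0\oplus W$. Here and below, $\oplus$ indicates that each element is a sum in exactly one way. In this case, $W$ is a set of representatives of the finite group $\Z M/\Z M_0$. A flat algebra is a \emph{complete intersection} if its fiber $\kappa[W]$ is one. For $r=1$, these are the notions of \cite{HJ}, up to completion.

Every series in $\Z[\![M]\!]$ with constant term $1$ has a unique expansion
\[
\prod_{s\in M\setminus\{0\}}(1-x^s)^{e_s},\qquad e_s\in\Z.
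\]
Indeed, the coefficient of $x^s$ in the product is the sum of $-e_s$ and an integer depending only on the $e_t$ with $t\prec s$. Consequently, $e_s$ depends only on the coefficients at the elements $t\preceq s$. The expansion does not change if $M$ is enlarged.

\begin{defn}[cyclotomic]
The exponents of a divisor set $\Gamma$ are the numbers $e_s$ in the expansion of $H_\Gamma$. We call $\Gamma$ cyclotomic if only finitely many of them are non-zero.
\end{defn}

For numerical semigroups, these notions come from \cite{CGM,CGHM}. Note that $e_a=-1$ for every atom $a\in\Gamma$. If $\kappa[\Gamma]$ is a complete intersection, then $\Gamma$ is cyclotomic, as the Koszul resolution shows.

A finite divisor set $\Gamma$ is cyclotomic as soon as $H_\Gamma$ is, up to a sign and a monomial, a product of polynomials $\Phi_n(x^v)$ with $v\in\Z^r\setminus\{0\}$. To see this, choose a linear form which is positive on $M\setminus\{0\}$ and non-zero on each $v$. Replacing $v$ by $-v$ where necessary, we may assume that it is positive on each $v$. Then $H_\Gamma$ is a finite product of factors $(1-x^{jv})^{\pm1}$ with $j>0$. Uniqueness of the expansion, in the semigroup generated by $M$ and the vectors $v$, gives the assertion.

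%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Matchings}\label{sec:match}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section, $S\subset\N$ is a cyclotomic numerical semigroup with greatest common divisor $1$. We write
\begin{equation}\label{eq:product}
H_S=\frac{\prod_{d\in D}(1-x^d)}{\prod_{a\in A}(1-x^a)},
\end{equation}
where $s$ occurs $e_s$ times in $D$ if $e_s>0$, and $-e_s$ times in $A$ if $e_s<0$. Repeated occurrences are regarded as different members. All members of $A$ and $D$ lie in $S$, and $A$ contains the atoms of $S$.

The series $H_S$ is $1/(1-x)$ minus the sum of $x^s$ over the gaps $s$ of $S$. Its only pole is therefore a simple pole at $1$, and its degree is the largest integer $F$ outside $S$. Comparing with (\ref{eq:product}), we obtain three facts.
\begin{itemize}
\item $|A|=|D|+1$.
\item The number $F=\sum_{d\in D}d-\sum_{a\in A}a$ is not in $S$.
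\item For every integer $z>1$, there are at least as many multiples of $z$ in $D$ as in $A$.
\end{itemize}

\begin{defn}[matching]
A matching of $S$ is an injection $\mu\colon D\to A$ such that $\mu(d)\preceq d$ for all $d$. The member of $A$ outside the image is the hole of $\mu$.
\end{defn}

Let $I\subset A$. An \emph{$I$-factorization} of $s$ is a vector $m\in\N^I$ with $\sum_{a\in I}m_aa=s$. We denote by $D(I)$ the set of members of $D$ having an $I$-factorization. For $J\subset D(I)$, let $N_I(J)$ be the union of the supports of all $I$-factorizations of members of $J$.

\begin{defn}[block]
A non-empty subset $I$ of $A$ is a block if it satisfies the following conditions.
\begin{itemize}
\item[\rm(B1)] $|D(I)|=|I|-1$.
\item[\rm(B2)] The number $\delta_I:=\sum_{d\in D(I)}d-\sum_{a\in I}a$ is not in $S$.
\item[\rm(B3)] $|N_I(J)|>|J|$ for every non-empty $J\subset D(I)$.
\end{itemize}
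\end{defn}

We shall see that a matching produces a block, that a block carries a regular sequence of binomials, and that the only possible block is $A$.

\begin{lem}\label{lem:block}
If $S$ has a matching, then it has a block.
\end{lem}
\begin{proof}
Call $I\subset A$ \emph{admissible} for a matching $\mu$ if $I$ contains the hole of $\mu$ and $\mu(D(I))\subset I$. The set $A$ is admissible. Choose $\mu$ and an admissible set $I$ with $|I|$ as small as possible.

If a member of $I$ other than the hole were outside $\mu(D(I))$, we could delete it and keep admissibility. So $\mu(D(I))$ is the complement of the hole in $I$. This gives (B1). It also shows that $\mu$ maps $D\setminus D(I)$ bijectively onto $A\setminus I$. Hence
\[
F=\delta_I+\sum_{d\in D\setminus D(I)}(d-\mu(d)),
\]
and (B2) follows from $F\notin S$.

Suppose that (B3) fails. Take a minimal non-empty $J\subset D(I)$ such that $P:=N_I(J)$ has at most $|J|$ members. By minimality, $|P|=|J|$. Hall's marriage theorem gives a bijection $\nu\colon P\to J$ with $a\preceq\nu(a)$ for all $a\in P$. Put $\Omega:=I\setminus P$. By the definition of $P$, the sets $J$ and $D(\Omega)$ are disjoint.

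Consider the matchings $\mu'$ which agree with $\mu$ outside $D(I)$. They map $D(I)$ into $I$ and have their holes in $I$. Among them, first minimize
\[
\alpha:=|\{d\in D(\Omega)\mid\mu'(d)\in P\}|,
\]
and then maximize
\[
\beta:=|\{a\in P\mid\mu'(\nu(a))=a\}|.
\]
The hole $a_0$ of the resulting matching lies in $\Omega$. Otherwise, reassigning $\nu(a_0)$ to $a_0$ would preserve $\alpha$ and increase $\beta$.

Let $I'\subset I$ be the set of last terms of all sequences $a_0,a_1,\ldots,a_\ell$, $\ell\geq0$, for which there exist $d_1,\ldots,d_\ell\in D(\Omega)$ with
\[
a_{i-1}\preceq d_i\quad\text{and}\quad a_i=\mu'(d_i).
\]
Assume that such a sequence ends in $P$, and take a shortest one. Its terms are distinct, and all but the last lie in $\Omega$. Reassigning each $d_i$ to $a_{i-1}$ gives a matching with smaller $\alpha$, which is impossible. Thus $I'\subset\Omega$.

If $d\in D(I')$, then $d\in D(\Omega)$ and $a\preceq d$ for some $a\in I'$. Therefore $\mu'(d)\in I'$. So $I'$ is admissible for $\mu'$. Since $P$ is non-empty, this contradicts the choice of $I$. \qed
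\end{proof}

The next proof uses a theorem of Lov\'asz \cite{Lo}: given finitely many finite sets such that the union of any $j\geq1$ of them has more than $j$ elements, one can select two elements from each set so that the selected pairs are the edges of a forest. The binomials which we construct are of the mixed dominating type of Fischer and Shapiro \cite{FS}. The use of a gap to exclude factorizations of full support also appears in \cite{X}.

\begin{lem}\label{lem:binomials}
Let $I$ be a block, and give the variable $Y_a$ degree $a$. There are binomials $f_d\in\kappa[Y_a\mid a\in I]$ of degree $d$, for $d\in D(I)$, which together with any one variable form a regular sequence.
\end{lem}
\begin{proof}
By a \emph{tree} we mean a spanning tree on the vertex set $I$ with edges labelled bijectively by $D(I)$, such that both ends of the edge $d$ lie in $N_I(\{d\})$. By (B1), (B3) and the theorem of Lov\'asz, a tree exists.

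We claim that, for any tree $T$ and any $d\in D(I)$, each $I$-factorization of $d$ is supported in one of the two components of $T-d$. If not, there are vertices $p$ and $q$ in different components with $p+q\preceq d$. Take $p$ and $q$ as roots of these components. For every edge $d'\neq d$, let $a(d')$ be its end farther from the root. Each vertex other than $p$ and $q$ occurs exactly once as $a(d')$. Hence
\[
\delta_I=(d-p-q)+\sum_{d'\neq d}(d'-a(d'))\in S,
\]
contrary to (B2).

Fix a tree. For each $d$, choose $I$-factorizations $m_d$ and $m'_d$ of $d$ whose supports contain the first and the second end of the edge $d$, respectively. Let $p_d$ and $q_d$ be arbitrary members of these two supports. Then the pairs $\{p_d,q_d\}$ again form a tree. To see this, replace the original edges one at a time. When the edge $d$ is deleted from the current tree, its two original ends lie in different components. By the claim, so do $p_d$ and $q_d$. Joining them restores a tree.

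Put $f_d:=Y^{m_d}-Y^{m'_d}$. Consider a common zero of the $f_d$ over an algebraic closure of $\kappa$, and let $Z\subset I$ index its vanishing coordinates. For each $d$, the two supports either both meet $Z$ or both avoid $Z$. So there is a tree without an edge between $Z$ and $I\setminus Z$. Therefore $Z$ is empty or equal to $I$. It follows that the $f_d$ and any one variable vanish simultaneously only at the origin. These $|I|$ homogeneous elements form a system of parameters, hence a regular sequence. \qed
\end{proof}

\begin{thm}\label{thm:matching}
The following conditions on a cyclotomic numerical semigroup $S$ are equivalent.
\begin{itemize}
\item $\kappa[S]$ is a complete intersection.
\item $S$ has a matching.
\item The exponents of $S$ satisfy $\sum_{s\in\Gamma\setminus\{0\}}e_s\leq0$ for every divisor set $\Gamma\subset S$.
\end{itemize}
\end{thm}
\begin{proof}
The last two conditions are equivalent by Hall's marriage theorem. If $\kappa[S]$ is a complete intersection, then $A$ consists of the atoms and $D$ consists of the degrees of the defining equations. Any $j$ members of a regular sequence involve at least $j$ variables, so Hall's theorem provides a matching.

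Assume that $S$ has a matching. Take a block $I$ by Lemma~\ref{lem:block}, and let $B$ be the quotient of $\kappa[Y_a\mid a\in I]$ by the binomials of Lemma~\ref{lem:binomials}. This is a one-dimensional graded complete intersection in which every variable is a non-zero-divisor. Let $h(s)=\dim_\kappa B_s$, and let $z$ be the greatest common divisor of $I$. The function $h$ is bounded and is supported in the semigroup $\langle I\rangle$. It satisfies $h(s+a)\geq h(s)$ for $a\in I$, with equality for large $s$. Hence $h$ takes a constant value $n\geq1$ on all large multiples of $z$.

The Hilbert series
\[
H_B=\frac{\prod_{d\in D(I)}(1-x^d)}{\prod_{a\in I}(1-x^a)}
\]
thus differs from $n/(1-x^z)$ by a polynomial. It also satisfies $H_B(1/x)=-x^{-\delta_I}H_B(x)$. Comparing coefficients, we get
\[
h(s)+h(\delta_I-s)=n\qquad\text{for all }s\in z\Z.
\]
Let $s\in S\cap z\Z$. By (B2), $\delta_I-s$ is not in $S$. So $h(\delta_I-s)=0$ and $h(s)=n>0$. This proves
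\begin{equation}\label{eq:saturated}
S\cap z\Z=\langle I\rangle.
\end{equation}

If $z>1$, then $D$ contains at least $|I|$ multiples of $z$. By (\ref{eq:saturated}), they all belong to $D(I)$, contrary to (B1). Hence $z=1$ and $\langle I\rangle=S$. Now $D(I)=D$, and (B1) gives $I=A$. The two sides of the surjection $B\to\kappa[S]$ have the same Hilbert series, so it is an isomorphism. \qed
\end{proof}

\begin{cor}\label{cor:algebra}
A flat numerical semigroup algebra $\kappa[M]/\kappa[M_0]$ with Ap\'ery set $W\subset\N$ is a complete intersection if and only if
\[
H_W=\prod_i\frac{1-x^{d_i}}{1-x^{a_i}}
\]
for some positive integers $a_i$ and $d_i$ with $d_i-a_i\in M$.
\end{cor}
\begin{proof}
If $\kappa[W]$ is a complete intersection, we match its equations with its variables by Hall's theorem as above.

For the converse, we may cancel equal factors. Indeed, if $d_i=a_i$, we delete the pair. If $d_i=a_j$ with $j\neq i$, we replace the two pairs by $(d_j,a_i)$. After cancellation, all $a_i$ and $d_i$ lie in $M$, so we may rescale to have $\gcd M=1$.

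Put $g=\gcd M_0$. Then $S:=M+g\N=W\oplus g\N$ is a numerical semigroup with $H_S=H_W/(1-x^g)$ and $\kappa[S]/(\bu^g)=\kappa[W]$. The given pairs form a matching of $S$ with hole $g$. If some $d_i$ equals $g$, we cancel once more and $a_i$ becomes the hole. By Theorem~\ref{thm:matching}, $\kappa[S]$ is a complete intersection, and so is $\kappa[W]$. \qed
\end{proof}

\begin{example}\label{ex:235}
The Ap\'ery set of $\kappa[\bu^2,\bu^3]/\kappa[\bu^5]$ is $\{0,2,3,4,6\}$, which is not a rectangle. Its polynomial is
\[
\frac{1-x^5}{1-x^2}\cdot\frac{1-x^6}{1-x^3},
\]
and both $5-2$ and $6-3$ lie in $\langle2,3\rangle$. The first quotient is not a polynomial.
\end{example}

A matching exists automatically when (\ref{eq:product}) has few factors.

\begin{cor}\label{cor:six}
If $|A|\leq6$, then $\kappa[S]$ is a complete intersection. In particular, this holds if $S$ has atoms $a_1,\ldots,a_n$ with $n\leq6$ and $H_S\prod_i(1-x^{a_i})$ is a product of binomials $1-x^d$.
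\end{cor}
\begin{proof}
Otherwise $S\neq\N$, and some divisor set $\Gamma$ satisfies $|D\cap\Gamma|>|A\cap\Gamma|$. Then $|A\setminus\Gamma|\geq|D\setminus\Gamma|+2$. A member of $A\setminus\Gamma$ has a multiple in $D$, which lies outside $\Gamma$ as well. Hence $|A\setminus\Gamma|\geq3$ and $|A\cap\Gamma|\leq3$.

Let $S_0$ be generated by the atoms in $\Gamma$. The semigroups $S$ and $S_0$ have the same exponents on $\Gamma$. If $\kappa[S_0]$ were a complete intersection, we would have $|D\cap\Gamma|<|A\cap\Gamma|$. So $S_0$ has three atoms, and they make up $A\cap\Gamma$. By \cite{He}, $\kappa[S_0]$ is defined by the maximal minors of a $2\times3$ matrix of positive powers of the variables. Let $y_1,y_2,y_3$ be the degrees of these minors. Their first Koszul homology $K$ lives in degrees larger than every $y_i$, and their higher Koszul homology vanishes. Thus
\[
H_{S_0}=\frac{\prod_i(1-x^{y_i})}{\prod_{a\in A\cap\Gamma}(1-x^a)}+\sum_s(\dim_\kappa K_s)x^s.
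\]
If $K_s=0$ for all $s\in\Gamma$, then $|D\cap\Gamma|\leq3$. If not, the smallest $s\in\Gamma$ with $K_s\neq0$ is not an atom and has $e_s<0$. It gives a fourth member of $A\cap\Gamma$. Both cases are contradictions. \qed
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Rays}\label{sec:rays}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We turn to an arbitrary affine semigroup $M\subset\Z^r$. A \emph{ray} is a half-line $\R_{\geq0}s$ with $s\in M\setminus\{0\}$. Let $G=\prod_{s\in M\setminus\{0\}}(1-x^s)^{e_s}$ be a finite product which is a Laurent polynomial. For a ray $\rho$, we denote by $G_\rho$ the product of the factors with $s\in\rho$.

Let $v$ be the primitive vector of $\rho$. The polynomials $\Phi_n(x^v)$ are irreducible in $\Q[\Z^r]$, and those belonging to different rays are not associated. Therefore each $G_\rho$ is a polynomial in $x^v$. It has constant term $1$, and its support lies in $M$.

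For a real linear form $\lambda$, the \emph{top part} of a series is the sum of its terms of largest $\lambda$-value, when a largest value exists. Suppose that $\lambda$ vanishes on $\rho$ and on no other ray $\rho'$ with $G_{\rho'}\neq1$. Taking top parts is multiplicative, so
\begin{equation}\label{eq:top}
\text{the top part of $G$ is $\pm x^tG_\rho$ for some $t\in M$.}
\end{equation}

\begin{defn}[ray component]
Let $\Gamma$ be a divisor set and $\rho$ be a ray. The ray component $\Gamma_\rho$ consists of those $s\in\Gamma$ such that every $s'\preceq s$ lies on $\rho$.
\end{defn}

The set $\Gamma_\rho$ is a divisor set. The ring $\kappa[\Gamma_\rho]$ is the quotient of $\kappa[\Gamma]$ by the monomials of the atoms outside $\rho$.

\begin{example}
Let $M=\langle(2,0),(1,1),(0,2)\rangle$, and let $\Gamma$ be its Ap\'ery set over $\langle(4,0),(0,4)\rangle$. Then
\[
\Gamma=\{0,(2,0)\}\oplus\{0,(1,1)\}\oplus\{0,(0,2)\},
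\]
and the summands are the non-trivial ray components. The element $(2,2)$ of $\Gamma$ lies on the diagonal, but not in the diagonal component. Accordingly, $\kappa[\Gamma]=\kappa[X,Y,Z]/(X^2,\,Y^2-XZ,\,Z^2)$, where the middle equation has a term in variables from other rays.
\end{example}

\begin{thm}\label{thm:rays}
Let $\Gamma$ be a finite cyclotomic divisor set.
\begin{itemize}
\item Each $\Gamma_\rho$ is cyclotomic, each $\kappa[\Gamma_\rho]$ is Gorenstein, and $\Gamma=\bigoplus_\rho\Gamma_\rho$.
\item The ring $\kappa[\Gamma]$ is a complete intersection if and only if every $\kappa[\Gamma_\rho]$ is.
\end{itemize}
\end{thm}
\begin{proof}
Put $G=H_\Gamma$.

{\bf Step 1.} We show that $G_\rho=H_{\Gamma_\rho}$. Choose $\lambda$ as in (\ref{eq:top}) and, in addition, non-zero on every atom of $M$ outside $\rho$. All coefficients of $G$ are $0$ or $1$. Hence $G_\rho=\sum_{s\in E_\rho}x^s$ for a finite set $E_\rho\subset M\cap\rho$ containing $0$. Moreover, $t+E_\rho$ is the subset of $\Gamma$ on which $\lambda$ is largest.

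Let $s\in E_\rho$, and write $s$ in any way as a sum of atoms. If one of them, say $a$, had $\lambda(a)<0$, then $t+s-a$ would be an element of $\Gamma$ with larger $\lambda$-value than $t+s$. So all these atoms have $\lambda\geq0$. Since $\lambda(s)=0$, they all lie on $\rho$. As $s\preceq t+s$, we conclude that $E_\rho\subset\Gamma_\rho$.

The equality $G=\prod_\rho G_\rho$ says that $\Gamma=\bigoplus_\rho E_\rho$. In the decomposition of an element of $\Gamma_\rho$, the summands from other rays must be zero. Hence $E_\rho=\Gamma_\rho$.

A product of cyclotomic polynomials is palindromic up to sign. So, if $w$ is the last element of $\Gamma_\rho$ on the ray, then $w-s\in\Gamma_\rho$ for all $s\in\Gamma_\rho$. The socle of $\kappa[\Gamma_\rho]$ is therefore spanned by $\bu^w$. This proves the first assertion.

{\bf Step 2.} Write $\kappa[\Gamma]$ as a quotient of the polynomial ring $\kappa[Y]$ with one variable $Y_a$ of degree $a$ for each atom $a\in\Gamma$. Suppose that the kernel is generated by a homogeneous regular sequence. The value of $G_\rho$ at $1$ is $|\Gamma_\rho|$, which is finite and non-zero. So the number of equations with degree on $\rho$ equals the number of variables with degree on $\rho$. The other equations vanish when the other variables are set to zero. Thus $\kappa[\Gamma_\rho]$ is a complete intersection.

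{\bf Step 3.} Conversely, suppose that each $\kappa[\Gamma_\rho]$ is defined by as many homogeneous equations as it has variables. Let $g_1,\ldots,g_n$ be all these equations, for all rays. Then $n$ is the number of variables of $\kappa[Y]$, and
\[
\dim_\kappa\kappa[Y]/(g_1,\ldots,g_n)=\prod_\rho|\Gamma_\rho|=|\Gamma|.
\]
Define the \emph{weight} of $Y_a$ to be the Euclidean length $\|a\|$. A monomial of degree $s\in\rho$ has weight $\|s\|$ if it involves only variables from $\rho$. Otherwise its weight is larger.

Let $g_i$ have degree $s\in\rho$. If its image in $\kappa[\Gamma]$ is zero, put $\tilde g_i=g_i$. If not, the image is $c\,\bu^s$ with $c\neq0$ and $s\in\Gamma\setminus\Gamma_\rho$. Then some monomial $Y^m$ of degree $s$ involves a variable outside $\rho$, and we put $\tilde g_i=g_i-cY^m$. In both cases, $\tilde g_i$ vanishes in $\kappa[\Gamma]$, and $g_i$ is its part of lowest weight.

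Choose monomials forming a basis of $\kappa[Y]/(g_1,\ldots,g_n)$. Modulo the $\tilde g_i$, every monomial is a combination of basis monomials and of monomials of the same degree and larger weight. Each degree contains only finitely many monomials. By descending induction on the weight, the basis monomials span $\kappa[Y]/(\tilde g_1,\ldots,\tilde g_n)$. This ring has dimension at most $|\Gamma|$ over $\kappa$ and maps onto $\kappa[\Gamma]$. So the two rings coincide. \qed
\end{proof}

For $r=1$ there is only one ray, and the decomposition is trivial; see Example~\ref{ex:235}. The theorem gains strength as the atoms spread over different rays. As in \cite{HJ}, a \emph{rectangle} is a divisor set of the form
\[
\bigoplus_{i=1}^n\{0,s_i,\ldots,(\beta_i-1)s_i\},
\]
where $s_1,\ldots,s_n$ are its atoms.

\begin{cor}\label{cor:two}
Let $\Gamma$ be a finite divisor set with at most two atoms on each ray. Then $\kappa[\Gamma]$ is a complete intersection if and only if $\Gamma$ is cyclotomic. If there is at most one atom on each ray, these conditions hold if and only if $\Gamma$ is a rectangle.
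\end{cor}
\begin{proof}
An Artinian Gorenstein local ring of embedding dimension at most two is a complete intersection, by a theorem of Serre \cite[Corollary~21.20]{E}. A finite divisor set with one atom $s$ has the form $\{0,s,\ldots,(\beta-1)s\}$. Rectangles are clearly cyclotomic. Now apply Theorem~\ref{thm:rays}. \qed
\end{proof}

For a flat algebra, the relations of a rectangle can be described further. Haj\'os's theorem \cite{Ha} states that if a finite abelian group is a direct sum of subsets $\{0,g_i,\ldots,(\beta_i-1)g_i\}$ with $\beta_i\geq2$ elements each, then one of these subsets is a subgroup.

\begin{prop}\label{prop:triangular}
Let $\kappa[M]/\kappa[M_0]$ be a flat algebra whose Ap\'ery set is a rectangle. After a permutation of the indices,
\[
\beta_is_i\in M_0\oplus\bigoplus_{j<i}\{0,s_j,\ldots,(\beta_j-1)s_j\}\qquad\text{for all $i$.}
\]
\end{prop}
\begin{proof}
The group $\Z M/\Z M_0$ is the direct sum of the images of the $n$ progressions. One of these is a subgroup, and the quotient by it is the direct sum of the images of the others. Repeating the argument, we order the progressions so that the first $i$ of them sum to a subgroup $C_i$ for every $i$. Since $C_i/C_{i-1}$ has order $\beta_i$, the class of $\beta_is_i$ lies in $C_{i-1}$. The Ap\'ery element in this class involves only $s_1,\ldots,s_{i-1}$. \qed
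\end{proof}

Thus the matrix of a flat rectangle in \cite{HJ} is triangular with determinant $\beta_1\cdots\beta_n$, as was proved there for $n\leq3$. Together with Corollary~\ref{cor:algebra}, this answers both questions of that paper.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Three Classes of Algebras}\label{sec:app}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

An affine semigroup $M$ spanning $\R^r$ is \emph{simplicial} if its cone has exactly $r$ extremal rays. Choose an atom $\theta_i$ on each of them. Unlike in rank one, $\kappa[M]$ need not be flat over $\kappa[\bu^{\theta_1},\ldots,\bu^{\theta_r}]$. We show that the cyclotomic property forces flatness.

\begin{thm}\label{thm:simplicial}
Let $M$ be a cyclotomic simplicial affine semigroup. Then $\kappa[M]$ is Cohen-Macaulay. If there are at most four atoms on each extremal ray and at most two on every other ray, then $\kappa[M]$ is a complete intersection.
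\end{thm}
\begin{proof}
Put $M_0=\langle\theta_1,\ldots,\theta_r\rangle$. Since $\kappa[M]$ is finite over the polynomial ring $\kappa[M_0]$, the product
\[
G:=H_M\prod_{i=1}^r(1-x^{\theta_i})
\]
is a Laurent polynomial. Let $\rho$ be a ray, spanned by $v=\sum c_i\theta_i$, and choose $j$ with $c_j>0$. The vector $v$ and the $\theta_i$ with $i\neq j$ form a basis of $\R^r$. So we can choose $\lambda$ as in (\ref{eq:top}) with $\lambda(\theta_i)<0$ for all $i\neq j$. Then $G$ has the same top part as
\[
G\prod_{i\neq j}(1+x^{\theta_i}+x^{2\theta_i}+\cdots)=(1-x^{\theta_j})H_M.
\]
The right side has non-negative coefficients, because $\theta_j+M\subset M$. By (\ref{eq:top}), so does $G_\rho$.

It follows that $G$ has non-negative coefficients. Let $W$ be its support. The equality $H_M=G\cdot H_{M_0}$ shows that $G=\sum_{w\in W}x^w$ and $M=M_0\oplus W$. Hence $W$ is the Ap\'ery set, and $\kappa[M]$ is free over $\kappa[M_0]$. In particular, $\kappa[M]$ is Cohen-Macaulay, and it is a complete intersection if $\kappa[W]$ is.

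By Theorem~\ref{thm:rays}, it remains to consider the rings $\kappa[W_\rho]$. If $\rho$ is not extremal, Corollary~\ref{cor:two} applies. If $\theta_i\in\rho$, then $W_\rho$ is the Ap\'ery set of $M\cap\rho$ over $\N\theta_i$. So $M\cap\rho$ is isomorphic to a cyclotomic numerical semigroup with at most four atoms. Such a semigroup is a complete intersection \cite{CGM,X,Four}, and then so is $\kappa[W_\rho]$. \qed
\end{proof}

The results of \cite{X,Four} are needed only for an extremal ray with exactly four atoms. With at most three, $W_\rho$ has at most two atoms and Corollary~\ref{cor:two} suffices.

\begin{cor}\label{cor:normal}
Let $M$ be a simplicial affine semigroup which is normal, or whose atoms lie on an affine hyperplane missing the origin. The following conditions are equivalent.
\begin{itemize}
\item $M$ is cyclotomic.
\item $\kappa[M]$ is a complete intersection.
\item $\kappa[M]$ is flat over $\kappa[\bu^{\theta_1},\ldots,\bu^{\theta_r}]$, and its Ap\'ery set is a rectangle.
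\end{itemize}
\end{cor}
\begin{proof}
In both cases, each ray contains at most one atom. Combine the proof of Theorem~\ref{thm:simplicial} with Corollary~\ref{cor:two}. \qed
\end{proof}

We return to a numerical semigroup $S$ with atoms $a_1<\cdots<a_n$, where $n\geq2$. Let $\operatorname{ord}(s)$ be the largest number of atoms with sum $s$. The tangent cone of $\kappa[\![S]\!]$ is bigraded, with Hilbert series $\sum_{s\in S}x^sy^{\operatorname{ord}(s)}$. Complete intersection tangent cones were characterized through Ap\'ery sets in \cite{DMS}. For this two-variable series, the cyclotomic criterion holds without any restriction on $S$.

\begin{thm}\label{thm:tangent}
The tangent cone of $\kappa[\![S]\!]$ is a complete intersection if and only if $\sum_{s\in S}x^sy^{\operatorname{ord}(s)}$ is a finite product of factors $(1-x^iy^j)^{\pm1}$ with $(i,j)\in\N^2\setminus\{0\}$.
\end{thm}
\begin{proof}
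Let $M$ be generated by $(a_1,1),\ldots,(a_n,1)$, and put $\theta=(a_1,1)$. The pairs $(s,\operatorname{ord}(s))$ form a divisor set $\Gamma$ of $M$, and the tangent cone is $\kappa[\Gamma]$. The condition says that $\Gamma$ is cyclotomic, so it is necessary.

Assume that it holds. Since $\kappa[\Gamma]$ is finite over $\kappa[\bu^\theta]$, the series $G:=(1-x^{a_1}y)H_\Gamma$ is a polynomial. The ray through $\theta$ is extremal and meets $\Gamma$ in $\N\theta$, so its factor in $G$ is $1$. For any other ray $\rho$, take $\lambda$ vanishing on $\rho$ with $\lambda(\theta)<0$. Then $G$ and $H_\Gamma$ have the same top part, so $G_\rho$ has non-negative coefficients.

As in Theorem~\ref{thm:simplicial}, we get $\Gamma=\N\theta\oplus W$, where $W$ is the support of $G$. Thus $\bu^\theta$ is a non-zero-divisor of $\kappa[\Gamma]$. The set $W=\Gamma\setminus(\theta+\Gamma)$ is a finite cyclotomic divisor set with at most one atom on each ray. By Corollary~\ref{cor:two}, $\kappa[W]=\kappa[\Gamma]/(\bu^\theta)$ is a complete intersection, and so is $\kappa[\Gamma]$. \qed
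\end{proof}

\begin{example}
For $\langle4,6,13\rangle$, the series is $(1+x^6y)(1+x^{13}y)/(1-x^4y)$. The semigroup $\langle5,6,9\rangle$ is a complete intersection, but its two-variable series is not a finite product. Otherwise $W$ would be a rectangle with two atoms and five elements.
\end{example}

Finally, Theorem~\ref{thm:rays} restricts the possible counterexamples in one variable. We need two facts about the Mahler measure, the geometric mean of $|G|$ over the unit torus, of a non-zero $G\in\Z[\Z^r]$.
\begin{itemize}
\item Let $\pi_\nu\colon\Z^r\to\Z$ be homomorphisms such that each non-zero vector lies in only finitely many of their kernels. Then the measures of the one-variable images of $G$ converge to the measure of $G$ (Lawton \cite{La}).
\item The measure of $G$ is $1$ if and only if $G$ is, up to a sign and a monomial, a product of polynomials $\Phi_n(x^v)$ (Boyd \cite{Bo}).
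\end{itemize}

\begin{thm}\label{thm:rank}
For every $m$, there is a number $b(m)$ with the following property. Suppose that a flat numerical semigroup algebra of rank $m$ has a cyclotomic Ap\'ery set and is not a complete intersection. Then it has three minimal monomials whose exponents are proportional to three positive integers not exceeding $b(m)$.
\end{thm}
\begin{proof}
Assume the contrary. Then for each $\nu$ there is such an algebra for which the conclusion fails with the bound $\nu$. List its Ap\'ery set $W_\nu\subset\N$ in increasing order as a vector $w_\nu\in\Z^m$. By a diagonal argument, we pass to a subsequence such that, for each $v\in\Z^m$, the number $v\cdot w_\nu$ is either zero for all large $\nu$ or non-zero for all large $\nu$. The vectors of the first kind form a subgroup $L$ with $\Z^m/L\cong\Z^r$.

Let $\Gamma\subset\Z^r$ be the image of the standard basis of $\Z^m$, and let $M$ be the monoid generated by $\Gamma$. For large $\nu$, the vector $w_\nu$ induces a homomorphism $\pi_\nu\colon\Z^r\to\Z$ which maps $\Gamma$ bijectively onto $W_\nu$. It is positive on $M\setminus\{0\}$, so $M$ is an affine semigroup. Each non-zero vector lies in only finitely many of the kernels.

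Let $s\in M$ and $s\preceq t\in\Gamma$. Since $W_\nu$ is a divisor set, $\pi_\nu(s)\in W_\nu$ for all large $\nu$. So some $s'\in\Gamma$ satisfies $\pi_\nu(s)=\pi_\nu(s')$ infinitely often, and therefore $s=s'$. Thus $\Gamma$ is a divisor set. For large $\nu$, the sets $\Gamma$ and $W_\nu$ satisfy the same equations of the form $s+s'=s''$. Hence $\kappa[\Gamma]\cong\kappa[W_\nu]$, and their atoms correspond.

Every $H_{W_\nu}$ has Mahler measure $1$. By the theorems of Lawton and Boyd, $\Gamma$ is cyclotomic. As $\kappa[\Gamma]$ is not a complete intersection, Corollary~\ref{cor:two} shows that three atoms of $\Gamma$ lie on one ray. Their images in $W_\nu$ are in a ratio independent of $\nu$. This is a contradiction for large $\nu$. \qed
\end{proof}

The theorem applies in particular to numerical semigroups of multiplicity $m$. The proof gives no explicit value of $b(m)$.

By Theorem~\ref{thm:matching}, the first of the following questions is equivalent to the conjecture of \cite{CGM}.

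\begin{question}
Does every cyclotomic numerical semigroup have a matching? Is a cyclotomic affine semigroup with at most one atom on each ray a complete intersection even when it is not simplicial?
\end{question}

\end{document}
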